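\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=0pt,topsep=3pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\wid}{\mathrm{width}}

\title{Faster Approximation Schemes for Scheduling\\ with Few Machine Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider unrelated machines that come in $K$ types, with the goal of minimizing the makespan or of maximizing the minimum load (the Santa Claus problem).
Jansen and Maack gave approximation schemes for both problems with running time $2^{\Oh(K\log(K)\eps^{-1}\log^4(1/\eps))}+\poly(|I|)$.
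We give deterministic schemes with running time $\min\{1/\eps,K\log(1/\eps)\}^{\Oh(K/\eps)}+\poly(|I|)$.
For every fixed $K$ the exponent is $\Oh(\eps^{-1}\log\log(1/\eps))$, which is smaller than the best exponent previously known even for identical machines.
For identical machines we remove all logarithmic factors and obtain $2^{\Oh(1/\eps)}+\poly(|I|)$.
We also show that, under a weak form of the exponential time hypothesis, the exponent has to grow almost linearly with the product $K/\eps$.
The algorithms rest on replacing job sizes by averages, which needs fewer size classes than rounding.
\end{abstract}

\section{Introduction}

An instance $I$ of scheduling on unrelated machines with $K$ machine types consists of $n$ jobs, a number $m_t$ of machines for each type $t\in[K]=\{1,\dots,K\}$, and the time $p_{tj}$ that job $j$ takes on any machine of type $t$.
A schedule places every job on one machine, and the load of a machine is the total time of its jobs.
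We look for a schedule whose largest load, the \emph{makespan}, is as small as possible.
For $K=1$ the machines are identical, and already this case is strongly NP-hard.

\subparagraph{Santa Claus Problem.}
Here the input is the same, and the smallest load is to be made as large as possible.

\paragraph{Basic Concepts.}
An efficient polynomial time approximation scheme (EPTAS) receives an instance and an accuracy $0<\eps\le1/4$.
It returns a schedule whose value is within a factor $1+\eps$ of the optimum $\Opt$, in time $f(1/\eps,K)\poly(|I|)$, where $|I|$ is the encoding length.
Since $ab\le a^2+b^2$, the product can be replaced by a sum at the price of squaring $f$.
Our concern is the order of magnitude of $\log f$, which we call the \emph{exponent}.
Logarithms are binary.

\paragraph{Related Work.}
For arbitrary unrelated machines, Lenstra, Shmoys and Tardos \cite{LST} gave a $2$-approximation for the makespan and proved that a ratio below $3/2$ is NP-hard.
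For constant $K$ there is an approximation scheme \cite{BW}.
The first EPTAS is due to Jansen and Maack \cite{JM}; it covers both objectives and has exponent $\Oh(K\log(K)\eps^{-1}\log^4(1/\eps))$.
Berndt, Brinkop, Jansen, Mnich and Stamm \cite{BBJMS} lowered the exponent for the makespan to $\Oh(K\log(K)\eps^{-1}\log^3(1/\eps)\log\log(1/\eps))$, and they also allow machine speeds.
We know of no better bound for general $K$.

More is known for identical machines.
Following the scheme of Hochbaum and Shmoys \cite{HS} and the EPTAS of Alon et al.\ \cite{AAWY}, the exponent was reduced to $\Oh(\eps^{-1}\log^4(1/\eps))$ \cite{JKV}, to $\Oh(\eps^{-1}\log^2(1/\eps))$ \cite{JR}, and to $\Oh(\eps^{-1}\log(1/\eps)\log\log(1/\eps))$ \cite{BDJR}.
Very recently Jansen \cite{J26} reached $\Oh(\eps^{-1}\log(1/\eps))$, also for uniformly related machines.
This matches the number of job sizes that remain after geometric rounding.

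Chen, Jansen and Zhang \cite{CJZ} gave a conditional lower bound that excludes the exponent $\Oh(\eps^{-(1-\gamma)})$ for every $\gamma>0$.
As noted in \cite{J26}, it only needs the \emph{weak exponential time hypothesis}: for no $\gamma>0$ can 3-SAT formulas of size $S$ (variables plus clauses) be decided in time $2^{\Oh(S^{1-\gamma})}$.
Lower bounds in terms of $K$ were left open in \cite{JM}.

The schemes for several types solve mixed integer linear programs (MILPs) with few integral variables.
For $d$ such variables, Kannan's algorithm \cite{Kan} takes time $d^{\Oh(d)}$ times a polynomial.
After the progress of Reis and Rothvoss \cite{RR}, this was recently improved to $2^{\Oh(d)}$ \cite{IP}.

\paragraph{Results and Methodology.}
We prove three theorems.

\begin{theorem}\label{thm:main}
Makespan minimization and the Santa Claus problem with $K$ machine types have deterministic approximation schemes with running time
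\[2^{\Oh\left(\frac K\eps\,\min\left\{\log\frac1\eps,\ \log K+\log\log\frac1\eps\right\}\right)}+\poly(|I|).\]
The hidden constants do not depend on $K$.
\end{theorem}

\begin{theorem}\label{thm:identical}
On identical machines, both problems have deterministic approximation schemes with running time $2^{\Oh(1/\eps)}+\poly(|I|)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix a rational $\beta\in(0,1)$.
A 3-SAT formula of size $S$ can be transformed in polynomial time into an integer $T=\Oh(S^{1-\beta})$ and an instance with integral processing times and $\Oh(S^\beta)$ machine types, such that the formula is satisfiable if and only if the optimal makespan is at most $T$.
\end{theorem}

In Theorem \ref{thm:lower}, the accuracy $\eps=1/(T+1)$ decides the formula, and $K/\eps=\Oh(S)$.
The weak exponential time hypothesis therefore excludes the exponent $\Oh((K/\eps)^{1-\gamma})$ for every $\gamma>0$.
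With $\beta=1/2$ it also excludes $\Oh((K+1/\eps)^{2-\gamma})$.
The natural target is thus the exponent $\Oh(K/\eps)$.
We reach it for $K=1$, and we miss it by a factor $\log\log(1/\eps)$ for every other fixed $K$.

Theorem \ref{thm:main} uses the algorithm of the preprint \cite{IP}.
With Kannan's algorithm in its place the exponent grows by a factor $\log(K/\eps)$, which still improves on \cite{JM,BBJMS}.
Theorem \ref{thm:identical} uses no MILP solver.

Section \ref{sec:basic} obtains the exponent $\Oh(K\eps^{-1}\log(1/\eps))$, mostly by combining known ideas.
As in \cite{JM}, a MILP assigns the jobs fractionally to the types.
The contents of the machines are described by merging operations in the manner of \cite{BDJR,J26}.

Section \ref{sec:identical} goes below the number of rounded sizes.
We replace jobs of similar size by their average, in such a way that few of the resulting classes have any given cardinality.
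A dynamic program then builds the multiplicities of the configurations digit by digit.
At each digit it only has to watch the classes whose cardinality is of about that magnitude.

Section \ref{sec:better} carries the averaging over to several types, where the jobs of each type are not known in advance.
Sizes that occur very often are left to fractional variables.
In addition, the jobs are split into blocks, which keeps the rounding errors from adding up.
Section \ref{sec:santa} treats the Santa Claus problem, and Section \ref{sec:lower} proves Theorem \ref{thm:lower}.

\section{Basic EPTAS}\label{sec:basic}

It suffices to achieve the ratio $1+\Oh(\eps)$, so we assume that $\eps=2^{-\kappa}$ for a sufficiently large integer $\kappa$.
To \emph{guess} an object means to try all possibilities and keep the best schedule found.

We treat both objectives through the following \emph{load problem}.
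All processing times lie in $[0,1]$, we have $1\le m_t\le n$, and each type has an interval $[\ell_t,u_t]\subseteq[0,1]$.
A schedule has \emph{error} $\eta$ if every machine of type $t$ has its load in $[\ell_t-\eta,u_t+\eta]$.
Given that a schedule with error $0$ exists, we have to find one with error $\Oh(\eps)$.

Makespan minimization reduces to this problem by dual approximation \cite{HS}.
The $2$-approximation of \cite{LST} gives $\Oh(1/\eps)$ candidates for a value $T$ with $\Opt\le T\le(1+\eps)\Opt$.
We guess $T$, scale it to $1/2$, cap all times at $1$, and use the intervals $[0,1/2]$.
A schedule with error below $1/2$ uses no capped time.

\begin{algorithm}\
\begin{enumerate}
\item Round the processing times to a grid.
\item For each type, guess which operations are used to assemble its machines.
\item Solve a MILP for the multiplicities of these operations and a fractional assignment of the jobs to the types.
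\item Round the assignment, carry out the operations, and insert the tiny jobs.
\end{enumerate}
\end{algorithm}

\paragraph{Simplification of the Input.}
A processing time, or \emph{size}, is \emph{tiny} if it is at most $\eps$.
Every other size lies in $(2^{-i-1},2^{-i}]$ for some $i\in\{0,\dots,\kappa-1\}$, its \emph{scale}.
The \emph{grid sizes} of scale $i$ are the multiples of $\delta_i=\eps2^{-i}$ in this interval.
A size $p$ of scale $i$ satisfies $\delta_i\le2\eps p$.
All loads below will be less than $3/2$, so we can use the following observation throughout:
\begin{equation}\label{eq:perturb}
\text{changing each size of scale $i$ by at most $\delta_i$ changes a load by at most $4\eps$.}
\end{equation}
We round all sizes that are not tiny up to grid sizes and keep the name $p_{tj}$.
The rounded instance has a schedule with error $2\eps$.
As usual, tiny jobs are represented by \emph{placeholders} of size $\eps$.

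\begin{lemma}\label{lem:tiny}
Consider tiny jobs of total size $\Lambda$ and $N$ placeholders, where $|\Lambda-N\eps|\le\eta$.
A distribution of either set over identical machines can be replaced by a distribution of the other, changing each load by at most $2(\eps+\eta)$.
\end{lemma}
\begin{proof}
Let $P_a$ be the total size given to the first $a$ machines.
Line up the other set and give the first $a$ machines its longest prefix of size at most $P_a$, except that the last machine takes all that is left.
Each prefix sum changes by at most $\eps+\eta$.
\end{proof}

\paragraph{Operations.}
Fix $L\in[\kappa]$.
Grid sizes of scale less than $L$ are \emph{big} and the others are \emph{medium}.
In this section we will take $L=\kappa$; medium sizes are needed in Section \ref{sec:better}.

An \emph{item} is a set of jobs whose total size is a big grid size; in particular, a big job is an item.
A \emph{stack} is a set of jobs with a label $(i,\sigma)$, where $0\le i<L$ and $\sigma$ is a multiple of $\delta_i$ in $[0,4\cdot2^{-i}]$.
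The machines of type $t$ are assembled by three kinds of operations.
\begin{enumerate}
\item \emph{Pairing} consumes two items of the same scale $i\ge1$ whose total size is a multiple of $2\delta_i$. It produces their union, an item of scale $i-1$.
\item \emph{Stacking} consumes a stack $(i+1,\sigma)$ and at most two items of scale $i$. It produces a stack $(i,\sigma')$, where $\sigma'$ is the sum of $\sigma$ and the item sizes, rounded down to a multiple of $\delta_i$. For $i=L-1$ no stack is consumed and $\sigma=0$.
\item \emph{Closing} consumes a machine, a stack $(0,\sigma)$, and a multiset of medium jobs and placeholders. Their total size plus $\sigma$ must lie in $[\ell_t-20\eps,u_t+20\eps]$.
\end{enumerate}
Pairing is from \cite{BDJR}.
Stacking is a variant of the rounded merges of \cite{J26} whose error is bounded in both directions.

The matrix $A_t$ has a row for each grid size, for each stack label, for the placeholders, and for the machines.
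It has a column for each operation, listing what is consumed minus what is produced.
A closing operation takes at most $2^{i+2}$ jobs of scale $i$, whose sizes can be chosen in $2^{\Oh(2^i(\kappa-i))}$ ways.
Hence $A_t$ has $2^{\Oh(1/\eps)}$ columns.

\begin{lemma}\label{lem:ops}
Let $y$ list the multiplicities of some jobs with grid sizes and some placeholders, with entry $m_t$ for the machines and $0$ for the stacks.
If they have a schedule on type $t$ with error $18\eps$, then $A_tz=y$ has a non-negative integral solution.
Conversely, every such solution yields a schedule with error $22\eps$.
\end{lemma}
\begin{proof}
Given a schedule, treat each machine for $i=L-1,\dots,0$.
For $i\ge1$, two among any three items of scale $i$ can be paired, so we pair until at most two remain and stack these.
At most two items of scale $0$ fit on the machine.
The final label underestimates the size of its stack by less than $\sum_i\delta_i<2\eps$, so the machine can be closed.

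Given a solution, carry out its operations in the same order of scales.
The equations say that exactly the required items and stacks are available, and again each final label is off by less than $2\eps$.
\end{proof}

\paragraph{MILP.}
Guessing the used operations one by one would cost a logarithmic factor in the exponent.
The next lemma avoids this.
Its pigeonhole argument is that of Eisenbrand and Shmonin \cite{ES}; for the enumeration of lexicographically minimal supports compare \cite{RW}.
For an integral matrix $A$, let $\Sigma_s$ be the set of sums of at most $s$ columns, with repetitions allowed.

\begin{lemma}\label{lem:support}
Suppose that $|\Sigma_s|<2^s$.
In time polynomial in $2^s$ and the size of $A$, we can compute $\Sigma_s$, with a representation of each element, and a family of fewer than $2^s$ sets of fewer than $s$ columns with the following property.
For every integral $z\ge0$ there is an integral $z'\ge0$ with $Az'=Az$ and $\|z'\|_1\le\|z\|_1$ whose support belongs to the family.
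\end{lemma}
\begin{proof}
Order the non-negative integral vectors by their $\ell_1$-norm, breaking ties lexicographically.
Call $z$ \emph{minimal} if it is the first vector with image $Az$.
The order is compatible with addition, so every non-negative integral vector that is componentwise at most a minimal one is minimal.
Distinct minimal vectors have distinct images.
A minimal vector with $s$ non-zero entries would therefore give $2^s$ elements of $\Sigma_s$, which is impossible.
So the support of a minimal vector has fewer than $s$ elements, and its indicator vector is minimal too.

It remains to list the $|\Sigma_s|$ minimal vectors of norm at most $s$ and output their supports of size less than $s$.
We do this by increasing norm: add unit vectors to the vectors already found, and keep the first vector for each image.
\end{proof}

\begin{lemma}\label{lem:count}
Let $A$ consist of the rows of $A_t$ for big sizes and stacks, and of $\Oh(1/(\eps\kappa))$ further rows with entries in $\{0,\dots,2/\eps\}$.
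Then $|\Sigma_s|<2^s$ for some $s=\Oh(L/\eps)$.
\end{lemma}
\begin{proof}
There are $d=\Oh(L/\eps)$ rows of the first kind, and on them every column has $\ell_1$-norm at most $4$.
For $s=\lambda L/\eps$ with $\lambda\ge2$ we get
$|\Sigma_s|\le2^d\binom{d+4s}{d}(1+2s/\eps)^{\Oh(1/(\eps\kappa))}=2^{\Oh(L\log(\lambda)/\eps)}$.
Take a large constant $\lambda$.
\end{proof}

Now let $L=\kappa$.
For each type we guess a support from the family of Lemma \ref{lem:support} for $A_t$, and we introduce an integral vector $z_t\ge0$ on this support.
There are also real variables $x_{jt}\ge0$ and $N_t\ge0$.
Let $\Lambda_t(x)$ be the sum of $p_{tj}x_{jt}$ over the jobs that are tiny on type $t$.
Let $y_t(x)$ have the entry $\sum_{j:p_{tj}=p}x_{jt}$ for each grid size $p$, and the entries $N_t$, $m_t$ and $0$ for placeholders, machines and stacks.
The constraints are
\begin{align}
\textstyle\sum_tx_{jt}&=1&&\forall j\in[n],\label{eq:assign}\\
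|\Lambda_t(x)-N_t\eps|&\le\eps&&\forall t\in[K],\label{eq:tiny}\\
A_tz_t&=y_t(x)&&\forall t\in[K].\label{eq:basic}
\end{align}
By Lemmas \ref{lem:tiny}, \ref{lem:ops} and \ref{lem:support}, they are feasible for some guess.
We solve them with the following result.

\begin{theorem}[\cite{IP}]\label{thm:milp}
A rational MILP with $d$ integral variables can be solved deterministically in time $2^{\Oh(d)}$ times a polynomial in its encoding length.
\end{theorem}

\paragraph{Rounding.}
We use the theorem of Beck and Fiala \cite{BF}: given vectors of $\ell_1$-norm at most $\Delta$, one can find in polynomial time signs for which the signed sum has $\ell_\infty$-norm at most $2\Delta$.
We apply it bit by bit, as in \cite{LSV}.

\begin{lemma}\label{lem:cycles}
Let $x\in[0,1]^E$ be a rational vector on the edges of a bipartite multigraph, with an integral sum at every node.
Let $\Phi$ be a matrix with entries in $[0,1]$ such that $\|\Phi g\|_1\le4\eps$ whenever $g$ alternates between $1$ and $-1$ on a simple cycle and vanishes elsewhere.
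Then we can find in polynomial time an $x'\in\{0,1\}^E$ with the same node sums and $\|\Phi(x'-x)\|_\infty\le9\eps$.
\end{lemma}
\begin{proof}
Choose $r$ with $2^r\ge|E|/\eps$.
By flow integrality, we can move every entry to an adjacent multiple of $2^{-r}$ and keep the node sums.
This changes each entry of $\Phi x$ by at most $\eps$.

The edges on which $2^rx$ is odd now form a subgraph with even degrees.
Decompose it into simple cycles, counting two parallel edges as a cycle, and add $\pm2^{-r}g$ for each of them, with Beck--Fiala signs.
All entries become multiples of $2^{-r+1}$ and stay in $[0,1]$, and each entry of $\Phi x$ changes by at most $8\eps2^{-r}$.
Repeat this for $r-1,\dots,1$.
\end{proof}

Take a node for each job, a node for each pair of a type and a grid size, and one further node for all tiny sizes of all types.
The variable $x_{jt}$ is an edge from $j$ to the node of $p_{tj}$.
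The node sums are integral by \eqref{eq:assign} and \eqref{eq:basic}.
Let the rows of $\Phi$ be the linear forms $\Lambda_t$.
A simple cycle has at most two edges at the tiny node, so Lemma \ref{lem:cycles} applies.

\paragraph{Analysis.}
The rounded assignment still satisfies \eqref{eq:basic}, and it satisfies \eqref{eq:tiny} with $10\eps$ on the right.
Lemmas \ref{lem:ops} and \ref{lem:tiny} turn it into a schedule with error $\Oh(\eps)$.
There are $2^{\Oh(K\kappa/\eps)}$ guesses and $\Oh(K\kappa/\eps)$ integral variables, so the running time is $2^{\Oh(K\kappa/\eps)}\poly(|I|)$.

\section{Identical Machines}\label{sec:identical}

We now solve the load problem for one type, with $m$ machines and interval $[\ell,u]$, in time $2^{\Oh(1/\eps)}\poly(|I|)$.

\paragraph{Preliminaries.}
We round the sizes as before and replace the tiny jobs, of total size $\Lambda$, by $\lfloor\Lambda/\eps\rfloor$ placeholders.
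There is then a schedule with error $6\eps$.
In this section the placeholders count as jobs with a grid size of scale $\kappa$.

The intervals $((a-1)\eps,a\eps]$ with $a\in[1/\eps]$ are called \emph{windows}.
All jobs in a window have the same scale.
At most $2^{-i}/\eps$ windows have scale $i$, and their length is $2^i\delta_i$.
We need the rounding theorem of Buchem, Rohwedder, Vredeveld and Wiese.

\begin{theorem}[{\cite[Section 3]{BRVW}}]\label{thm:slots}
Suppose that jobs are assigned fractionally to identical machines, and that every machine receives an integral number of jobs from each window.
Then we can find in polynomial time an integral assignment in which each load differs from its fractional value by at most $\eps$.
\end{theorem}

In \cite{BRVW} the windows are measured relative to the largest job.
To obtain the form above, add a job of size $2$ on a machine of its own and use the accuracy $\eps/2$.

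\paragraph{Averaging.}
Consider jobs with sizes $p_1\le\dots\le p_N$ in a window of scale $i$, and a partition of $[N]$ into \emph{classes} of consecutive indices.
The width of a class is its largest size minus its smallest.
We call the partition \emph{fine} if
\[|c|\cdot\wid(c)\le\delta_i\min\{q,N-q\}\qquad\text{whenever $q$ and $q+1$ lie in the same class $c$.}\]

\begin{lemma}\label{lem:partition}
A fine partition can be computed in polynomial time in which all class cardinalities are powers of two, and each cardinality occurs $\Oh(2^{i/2})$ times.
\end{lemma}
\begin{proof}
Cut off ranges of $1,2,\dots,2^R$ indices from both ends, with $R\ge-1$ as large as possible.
Fewer than $2^{R+2}$ indices remain, and we split them into ranges according to the binary expansion of their number.
There are at most three ranges of cardinality $2^r$, and each has at least $2^r-1$ indices on either side.

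Within a range of cardinality $2^r$, start with one class, and halve any class $c$ with $|c|\cdot\wid(c)>2^r\delta_i$ until there is none.
The result is fine.
For $j\ge1$, a class of cardinality $2^{r-j}$ is one half of a class of width more than $2^{j-1}\delta_i$.
The widths of disjoint classes sum to at most $2^i\delta_i$.
So the range contains at most $\min\{2^j,2^{i-j+2}\}$ classes of cardinality $2^{r-j}$.
Any fixed cardinality thus occurs at most $3\sum_{j\ge0}\min\{2^j,2^{i-j+2}\}=\Oh(2^{i/2})$ times.
\end{proof}

The \emph{nominal size} $q_c$ of a class is the mean of its sizes, rounded up to a grid size.

\begin{lemma}\label{lem:average}
Consider a schedule on identical machines and some disjoint sets of jobs, each lying in one window and equipped with a fine partition.
If these jobs are given their nominal sizes, there is a schedule in which each load differs from the old one by at most $9\eps$.
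\end{lemma}
\begin{proof}
Fix one of the sets, and let $\bar p_j$ be the mean of the class of $j$.
We claim that $\|X\bar p-p\|_\infty\le\delta_i$ for some doubly stochastic matrix $X$.
Otherwise, by separation, some vector $a$ satisfies
\[\langle a,p\rangle-\delta_i\|a\|_1>\max_X\,\langle a,X\bar p\rangle.\]
Sorting $a$ does not decrease the left side and does not change the right side, so we may assume $a_1\le\dots\le a_N$.
Put $E_q=\sum_{j\le q}(\bar p_j-p_j)$.
This is zero if $q$ ends a class, and at most $|c|\cdot\wid(c)$ if $q,q+1\in c$.
Summation by parts gives
\begin{align*}
\langle a,p-\bar p\rangle=\sum_{q<N}(a_{q+1}-a_q)E_q
&\le\delta_i\sum_{q<N}(a_{q+1}-a_q)\min\{q,N-q\}\\
&=\delta_i\sum_{j\le N/2}(a_{N+1-j}-a_j)\le\delta_i\|a\|_1.
\end{align*}
This contradicts the choice of $a$ and proves the claim.

Now put in the place of each old job $j$ the mixture of new jobs given by row $j$ of $X$.
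Its nominal size is within $2\delta_i$ of $p_j$, and every machine keeps its number of jobs from each window.
The lemma follows from \eqref{eq:perturb} and Theorem \ref{thm:slots}.
\end{proof}

\paragraph{Configurations.}
Apply Lemma \ref{lem:partition} to the jobs of each window, and write $N_c=|c|$.
A \emph{configuration} is a multiset of classes, its \emph{slots}, whose nominal sizes have their sum in $[\ell-20\eps,u+20\eps]$.
It has at most $2^{i+2}$ slots of scale $i$.
By Lemma \ref{lem:average}, some $m$ configurations together have exactly $N_c$ slots of each class $c$.

We look for a solution of the form $\sum_h2^hZ_h$, where each \emph{digit} $Z_h$ is a small multiset of configurations.
The number of slots in each window will be exact, while a class may be slightly overbooked.
Below, $v$ and $i$ denote the window and the scale of the class $c$ under consideration.

For a multiset $Z$ of configurations, let $o_v(Z)$ be its number of slots in window $v$.
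A class $c$ is \emph{abundant} for $Z$ at level $h$ if $N_c\ge2^{h+i+2}o_v(Z)^2$.
To see that such classes can be ignored, put $X_c=N_c/2^{i+2}$.
Let $e_{h,c}=\sqrt{2^hX_c}$ if $2^h\le X_c$, and $e_{h,c}=0$ otherwise.
Then
\begin{equation}\label{eq:abundant}
2^ho_v(Z)\le e_{h,c}\ \text{ if $c$ is abundant,}\qquad\text{and}\qquad\sum_{h\ge0}e_{h,c}\le4X_c=2^{-i}N_c.
\end{equation}

The other classes carry little information.
For $\lambda\ge2$, let $\Tr(h,\lambda)$ be the set of non-negative integral triples $(\mu,(o_v)_v,(r_c)_c)$ such that
\begin{enumerate}
\item $\mu\le\lambda/\eps$, and for each $i$ the $o_v$ of scale $i$ sum to at most $2^{i+2}\lambda/\eps$;
\item $r_c\le o_v$, and $r_c=0$ unless $2^{h-1}\le N_c<2^{h+i+2}o_v^2$.
\end{enumerate}

\begin{lemma}\label{lem:traces}
$\log|\Tr(h,\lambda)|=\Oh(\log^2(\lambda)/\eps)$.
\end{lemma}
\begin{proof}
The choice of $\mu$ is negligible.
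Add empty windows so that there are exactly $d_i=2^{-i}/\eps$ of scale $i$.
Their numbers $o_v$ have average at most $4^{i+1}\lambda$, so they can be chosen in $2^{\Oh(d_i(i+\log\lambda))}$ ways.

Given $o_v$, Lemma \ref{lem:partition} leaves $\Oh(2^{i/2}(i+\log(o_v+3)))$ classes in window $v$ for which $r_c$ may be non-zero, each with $o_v+1$ possible values.
This amounts to $\Oh(2^{i/2}(i+1)\log^2(o_v+3))$ bits.
The function $\log^2(x+3)$ is concave for $x\ge0$, so scale $i$ contributes
\[\Oh\big(\eps^{-1}2^{-i/2}(i+1)(i+\log\lambda)^2\big)\]
bits in total.
Summing over $i$ proves the claim.
\end{proof}

Fix an integral constant $\lambda_0\ge2$ such that $|\Tr(h,\lambda)|^2<2^{\lambda/\eps}$ for all $\lambda\ge\lambda_0$, and let $s=\lambda_0/\eps$.

\begin{lemma}\label{lem:digits}
There are multisets $Z_0,\dots,Z_{\lfloor\log m\rfloor}$ of at most $s$ configurations each, such that $\sum_h2^hZ_h$ has $m$ configurations, as many slots in each window as there are jobs, and at most $(1+2^{-i})N_c$ slots of each class $c$.
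\end{lemma}
\begin{proof}
We start with the exact solution, giving each configuration weight $1$, and treat the levels $h=0,1,\dots$ in turn.
The weighted numbers of configurations and of slots in each window will never change.
The weighted number of slots of class $c$ will grow by at most $e_{h,c}$ at level $h$.
By \eqref{eq:abundant}, it then never exceeds $(1+2^{-i})N_c\le2N_c$.

At level $h$, let $Z$ be the current multiset of configurations of weight $2^h$.
It uses no class with $N_c<2^{h-1}$.
Suppose that $|Z|>s$.
Regard the members of $Z$ as distinct.
For each of the $2^{|Z|}$ subsets, record its cardinality, its slot numbers in the windows, and its slot numbers in the classes that are not abundant for $Z$.
There are at most $|\Tr(h,\eps|Z|)|^2<2^{|Z|}$ records, so two subsets have the same record.
Removing their intersection leaves disjoint non-empty subsets $Z'$ and $Z''$ with the same record.
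We delete $Z''$ and double the weights in $Z'$, so that both leave $Z$.
We repeat this until $|Z|\le s$ and then set $Z_h=Z$.

Such a step changes the weighted slot number of a class only if the class is abundant.
From the first moment at which $c$ is abundant at this level, its total increase is at most $2^h$ times the value of $o_v(Z)$ at that moment.
This is at most $e_{h,c}$ by \eqref{eq:abundant}.
Finally, no weight can exceed $m$.
\end{proof}

\paragraph{Dynamic Program.}
Repeated halving of the right-hand side also underlies \cite{JR}.
The idea of enforcing only some of the constraints in each state appears in \cite{J26}, where they are selected by size; we select them by multiplicity.

Consider a multiset $Z$ of at most $s$ configurations that uses no class with $N_c<2^{h-1}$.
Its \emph{trace} at level $h$ is $(|Z|,o(Z),r)\in\Tr(h,\lambda_0)$, where $r_c$ is zero if $c$ is abundant and is the number of slots of class $c$ otherwise.

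All traces, each with one witness $Z$, can be computed in time $2^{\Oh(1/\eps)}\poly(n)$.
To do so, fix the vector $o$, which determines the abundant classes, and build $Z$ slot by slot.
It suffices to remember the number of finished configurations, the slot numbers in the windows and in the non-abundant classes, and the size of the current configuration, which is a multiple of $\eps^2$.

A \emph{state} is a triple of the same shape as a trace.
The only state at level $0$ is $b_0$, consisting of $m$, the job numbers of the windows, and the capacities $\lfloor(1+2^{-i})N_c\rfloor$.
To pass from level $h$ to level $h+1$, we subtract a trace of level $h$.
The result must be non-negative, and its entries for the machines and the windows must be even.
We then halve all entries, rounding down.
We accept at level $\lfloor\log m\rfloor+1$ if the entries for the machines and the windows are zero.

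Lemma \ref{lem:digits} provides an accepting sequence of traces.
Conversely, let $Z_h$ be the witnesses of any accepting sequence.
Then $\sum_h2^hZ_h$ has $m$ configurations and the right number of slots in each window.
By \eqref{eq:abundant}, at most $2^{-i}N_c$ slots of class $c$ were ignored, so their total number $U_c$ satisfies
\begin{equation}\label{eq:overbook}
U_c\le(1+2^{1-i})N_c.
\end{equation}

\begin{lemma}
At each level, $2^{\Oh(1/\eps)}$ states are reachable.
\end{lemma}
\begin{proof}
Let a state at level $h$ be reached by the traces $\tau_g=(\mu_g,o_g,r_g)$, $g<h$.
It equals $\lfloor(b_0-\sum_{g<h}2^g\tau_g)/2^h\rfloor$, and we write it as $\lfloor b_0/2^h\rfloor-(\mu,o,r)$.
Put $\omega_v=\lceil\sum_{g<h}2^{(g-h)/2}o_{g,v}\rceil$.
Then $0\le\mu\le s$ and $0\le o_v,r_c\le\omega_v$, and the $\omega_v$ of scale $i$ sum to at most $2^{i+2}\cdot4s$.

If $N_c<2^{h-1}$, the capacity of $c$ is below $2^h$, and so $r_c=0$.
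If $N_c\ge2^{h+i+2}\omega_v^2$, then $c$ was abundant at all earlier levels, because $2^go_{g,v}^2\le2^h\omega_v^2$; again $r_c=0$.
Hence $(\mu,\omega,r)$ and $(\mu,o,0)$ both lie in $\Tr(h,4\lambda_0)$, and together they determine the state.
Apply Lemma \ref{lem:traces}.
\end{proof}

\paragraph{Rounding.}
Give each machine one of the $m$ configurations.
Fill the fraction $\min\{1,N_c/U_c\}$ of each slot of class $c$ with an even mixture of the jobs of $c$, taken with their grid sizes.
Fill the rest of the slots with the remaining jobs of the same window.
By \eqref{eq:overbook}, the rest of a slot is a fraction of at most $2^{1-i}$.
So the content of a slot differs in size from $q_c$ by at most $\delta_i+2^{1-i}\eps=3\delta_i$.
Now \eqref{eq:perturb}, Theorem \ref{thm:slots} and Lemma \ref{lem:tiny} give a schedule with error $\Oh(\eps)$.
This proves Theorem \ref{thm:identical} for the makespan.

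\section{Better Running Time for Several Types}\label{sec:better}

Let $L=4\lceil\log(K\kappa)\rceil$.
We aim at the running time $2^{\Oh(KL/\eps)}\poly(|I|)$.
If $L\ge\kappa$, the basic EPTAS achieves it, so we assume $L<\kappa$.
In particular $(K\kappa)^4<1/\eps$.

\paragraph{Preliminaries.}
Call a schedule \emph{greedy} if the jobs can be numbered so that every job $j$, with $t$ the type it is placed on, satisfies $p_{tj}\le p_{tj'}$ for all $j'>j$.
We also call it greedy if this holds with $\ge$ throughout.
In this section we assume that the load problem has a greedy schedule with error $0$.

For the makespan this follows from the familiar link between efficient allocations and picking sequences (see \cite{BK}).
Take a schedule with error $0$ and minimum total load.
Every non-empty set of jobs contains a job that is a smallest member of the set on its own type.
Otherwise each job of the set could be replaced by a smaller one from the set, and doing so along a cycle would lower the total load without raising any load.
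Removing such jobs one after the other gives the numbering.

We fix a greedy schedule.
It remains greedy when the sizes are rounded to the grid.

\paragraph{Segments.}
A \emph{layout} for a type is a partition of the grid sizes into intervals, called \emph{segments}, with the following properties.
Each big size is a segment by itself.
There are at most $g=\Oh(1/(\eps K\kappa))$ medium segments, and each of them lies in a window and has width at most $\eps/K$.
Each medium segment $c$ is marked either as \emph{frequent}, or as \emph{rare} with a nominal size $q_c\in c$.
There are $2^{\Oh(g\kappa)}$ layouts.

\begin{lemma}\label{lem:layout}
Each type has a layout such that the jobs placed on it satisfy the following.
\begin{enumerate}
\item Both end sizes of each frequent segment occur at least $\eps^{-12}$ times.
\item The jobs in a rare segment $c$ of scale $i$, if there are any, have their mean in $[q_c-\delta_i,q_c]$.
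\item If the jobs in rare segments get their nominal sizes, and the tiny jobs of total size $\Lambda$ are replaced by $\lfloor\Lambda/\eps\rfloor$ placeholders, there is a schedule with error $15\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut each window of medium sizes into $K$ pieces of equal length.
In each piece consider the sizes that occur at least $\eps^{-12}$ times.
If there are any, the interval from the smallest to the largest of them becomes a frequent segment.

At most two intervals of the piece remain, each with fewer than $\eps^{-13}$ jobs.
Lemma \ref{lem:partition} splits the jobs of such an interval into $\Oh(2^{i/2}\kappa)$ classes.
Make the smallest and the largest size of every class a rare segment by itself, and make every maximal run of other sizes in the interval a rare segment as well.
The jobs in such a segment have equal sizes or belong to a single class.
Hence their partition by segments is fine too.
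We use its nominal sizes, and arbitrary ones for empty segments.
Then (iii) follows from Lemmas \ref{lem:tiny} and \ref{lem:average}.

The number of medium segments is
$\sum_{i\ge L}K2^{-i}\eps^{-1}\cdot\Oh(2^{i/2}\kappa)=\Oh(K\kappa2^{-L/2}/\eps)=\Oh(1/(\eps K\kappa))$.
\end{proof}

We guess these layouts.
For each type we regard the tiny sizes as one more segment.

\paragraph{Blocks.}
The jobs in a segment may differ in size, so rounding along a long cycle could move the load of one machine many times in the same direction.
We prevent this by confining all cycles to blocks with few medium segments.

\begin{lemma}\label{lem:blocks}
With $2^{\Oh(K/\eps)}$ guesses we can find a partition of the jobs into blocks, and a set $R_{bt}$ of segments of type $t$ for each block $b$ and type $t$, such that:
\begin{enumerate}
\item each $R_{bt}$ is a single segment or contains only big segments;
\item $\sum_{b,t}|R_{bt}|=\Oh(KL/\eps)$;
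\item if the greedy schedule places a job $j$ of block $b$ on type $t$, then $p_{tj}$ lies in a segment of $R_{bt}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat the case $\le$ in the definition of greedy; for the other case reverse the order of the sizes.
Let $c_t(j)$ be the segment containing $\min_{j'\ge j}p_{tj'}$.
It is monotone in $j$, and it contains $p_{tj}$ if $j$ is placed on type $t$.

Cut the sequence of jobs between $j$ and $j+1$ whenever, for some $t$, the segments $c_t(j)$ and $c_t(j+1)$ differ and are not both big.
This yields $\Oh(Kg)$ parts.
Let $R_{bt}$ be the range of segments from the first to the last value of $c_t$ on part $b$.
Then (i) holds.
So does (ii), because consecutive ranges of a type share at most one segment.
All ranges can be guessed in $2^{\Oh(K^2g\kappa)}=2^{\Oh(K/\eps)}$ ways, and we discard guesses that violate (i) or (ii).

The parts themselves are unknown to us, so we define the blocks from the ranges.
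Job $j$ goes to the last block $b$ such that, for every $t$, the size $p_{tj}$ does not lie before $R_{bt}$.
The part that contains $j$ has this property, so $b$ is that part or a later one.
If $j$ is placed on type $t$, then by monotonicity $c_t(j)$ does not lie after $R_{bt}$ either.
This is (iii).
\end{proof}

A \emph{cell} is a triple $(b,t,c)$ in which $c\in R_{bt}$ is not the tiny segment.

\paragraph{MILP.}
We keep the variables $x_{jt}$ and $N_t$ and the constraints \eqref{eq:assign} and \eqref{eq:tiny}.
For a job $j$ of block $b$, we fix $x_{jt}=0$ unless $p_{tj}$ lies in a segment of $R_{bt}$.
For each cell $(b,t,c)$, we require the sum of the $x_{jt}$ with $j$ in block $b$ and $p_{tj}\in c$ to be an integer.

The remaining variables and constraints exist once per type $t$, and we mostly omit this index.
We admit only those closing operations whose medium sizes are nominal sizes or lie in frequent segments.
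Let $\hat A$ and $\hat y(x)$ arise from $A_t$ and $y_t(x)$ by adding up the rows of each medium segment.
Let $F$ and $f(x)$ consist of the rows of $A_t$ and $y_t(x)$ for the sizes in frequent segments.
The columns of $F$ have $\ell_1$-norm at most $2/\eps$.
By Lemma \ref{lem:count}, Lemma \ref{lem:support} applies to $\hat A$ with some $s=\Oh(L/\eps)$, and $s\le\eps^{-2}$.

We use a standard notion from additive combinatorics.
A set of vectors is \emph{dissociated} if its subset sums are distinct.
If $D$ is an inclusion-maximal dissociated subset of some set, then every member of that set is a combination of $D$ with coefficients in $\{-1,0,1\}$.
A dissociated set of columns of $\hat A$ has fewer than $s$ members, since $|\Sigma_s|<2^s$.

We guess a support from the family of Lemma \ref{lem:support} and a \emph{reserve} $v\in\Sigma_s$.
Among the columns $a$ of $\hat A$ with $v-a\in\Sigma_s$, we greedily choose a maximal dissociated set $D$, which we also view as a matrix.
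An operation is \emph{spanned} if its column in $\hat A$ equals $D\xi$ for an integral $\xi$ with $\|\xi\|_\infty\le s$.
Using Theorem \ref{thm:milp}, we find one such $\xi$ for each spanned operation and collect these vectors in a matrix $G$.
Thus $\hat Az=DGz$ for every vector $z$ on the spanned operations.

We introduce an integral vector $w\ge0$ on the guessed support and a \emph{real} vector $z\ge0$ on the spanned operations, subject to
\begin{align}
&\hat A(w+z)+\eps^{-6}v=\hat y(x),\qquad Gz\in\ZZ^D,\qquad\|w\|_1\le\eps^{-8},\label{eq:hard}\\
&\|Fz-f(x)\|_1\le\eps^{-10},\label{eq:soft}\\
&f_p(x)\ge\eps^{-12}\qquad\text{for both ends $p$ of each frequent segment},\label{eq:ends}\\
&-\delta_i\,\hat y_c(x)\le\sum_{j:p_{tj}\in c}(p_{tj}-q_c)x_{jt}\le0\qquad\text{for each rare segment $c$ of scale $i$}.\label{eq:mean}
\end{align}
Constraint \eqref{eq:soft} is linear after adding real auxiliary variables.
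The integral variables are the cell sums and the entries of $w$ and $Gz$.
Over all types there are $\Oh(KL/\eps)$ of them.

\begin{lemma}
The MILP is feasible for some guess.
\end{lemma}
\begin{proof}
Let $x$ describe the greedy schedule, and let $N_t=\lfloor\Lambda_t(x)/\eps\rfloor$.
The constraints that involve neither $w$ nor $z$ hold by Lemmas \ref{lem:layout} and \ref{lem:blocks}.
Lemmas \ref{lem:layout}(iii) and \ref{lem:ops} give an integral $z^*\ge0$ with $\hat Az^*=\hat y(x)$ and $Fz^*=f(x)$.
By \cite{ES}, a solvable system of $d$ equations with integral coefficients of absolute value at most $\Delta$ has a non-negative integral solution with support at most $2d\log(4d\Delta)$.
Here $d=\Oh(\kappa/\eps)$ and $\Delta\le2/\eps$, so we may assume that $z^*$ uses at most $\eps^{-2}$ operations.

Let $H$ be the set of operations used at least $\eps^{-6}$ times.
The part of $z^*$ outside $H$ has $\ell_1$-norm at most $\eps^{-8}$.
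Lemma \ref{lem:support} replaces it by a vector $w$ with the same image under $\hat A$.

Let $D^*\subseteq H$ be a maximal set of operations whose columns in $\hat A$ are distinct and dissociated, and let $v$ be the sum of these columns.
Each of them, say $a$, satisfies $v-a\in\Sigma_s$ and is therefore a $\{-1,0,1\}$-combination of $D$.
Each column of $H$ is in turn such a combination of the fewer than $s$ columns of $D^*$.
So all operations in $H$ are spanned.

Let $z$ be the restriction of $z^*$ to $H$, lowered by $\eps^{-6}$ on $D^*$.
Then \eqref{eq:hard} holds.
Moreover $\|z^*-z\|_1\le2\eps^{-8}$, which gives $\|Fz-f(x)\|_1\le4\eps^{-9}$ and hence \eqref{eq:soft}.
\end{proof}

\paragraph{Rounding.}
We turn an arbitrary solution of the MILP into a schedule in three steps.

\subparagraph{Operation Variables.}
Replace $z$ by a basic solution with the same values of $\hat Az$, $Fz$ and $Gz$.
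It has at most $\eps^{-2}$ non-zero entries.
Let $\varphi=z-\lfloor z\rfloor$.
The vector $G\varphi$ is integral, and $\|G\varphi\|_1\le s^2\eps^{-2}\le\eps^{-6}$.
Consequently
\[\hat A\varphi+\eps^{-6}v=DG\varphi+\eps^{-6}v\]
is a sum of $\eps^{-6}$ vectors of the form $v$, $v+a$ or $v-a$ with $a\in D$.
By the choice of $D$, each of these is a known sum of at most $s+1$ columns of $\hat A$.
Adding the corresponding operations to $w+\lfloor z\rfloor$ gives an integral $z'\ge0$ with
\begin{equation}\label{eq:zprime}
\hat Az'=\hat y(x)\qquad\text{and}\qquad\|z'-z\|_1\le4\eps^{-8}.
\end{equation}
Lemma \ref{lem:ops}, applied to the vector $A_tz'$, yields a schedule with error $22\eps$ for fictitious jobs, which we call slots.
Each segment $c$ other than the tiny one has exactly $\hat y_c(x)$ slots.
Let $n_{Mc}$ be the number of them on machine $M$.

\subparagraph{Job Assignment Variables.}
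Take a node for each job and each cell, and one tiny node for each block.
Every variable $x_{jt}$ that is not fixed to zero is an edge from $j$ to the corresponding node of its block.
All node sums are integral.
The matrix $\Phi$ has the following rows for each type $t$: the form $\Lambda_t(x)$, the forms $(\eps/K)f_p(x)$, and for each machine $M$ of the type the form
\[\Phi_M(x)=\sum_{c\text{ rare}}\frac{n_{Mc}}{\hat y_c}\sum_{j:p_{tj}\in c}p_{tj}x_{jt}.\]
Here $\hat y_c=\hat y_c(x)$ is treated as a constant, and segments without slots are omitted.

A simple cycle stays within one block, so it visits at most $K$ medium cells and one tiny node.
We bound the contribution to the $\ell_1$-norm in Lemma \ref{lem:cycles} of its two edges at each such node.
At a big cell it is zero.
At a rare cell it is at most $\eps/K$, because the two sizes differ by at most $\eps/K$ and $\sum_Mn_{Mc}=\hat y_c$.
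At a frequent cell it is at most $2\eps/K$, and at the tiny node it is at most $2\eps$.
The total is at most $4\eps$.

Lemma \ref{lem:cycles} therefore gives an integral assignment $x'$ with $\hat y(x')=\hat y(x)$.
It changes each $\Phi_M$ and each $\Lambda_t$ by at most $9\eps$, and each $f_p$ by at most $9K$.

\subparagraph{Filling the Slots.}
Each type now has its own jobs, and we place them fractionally into its slots.
Big jobs fill their slots exactly.
Each slot of a rare segment receives an even mixture of the jobs of that segment.
This puts the load $\Phi_M(x')$ on machine $M$.
By \eqref{eq:mean} and \eqref{eq:perturb}, that load is within $13\eps$ of the total size of the rare slots of $M$.

In a frequent segment there are equally many jobs and slots, and we match equal sizes as far as possible.
By \eqref{eq:soft} and \eqref{eq:zprime},
\[\|Fz'-f(x')\|_1\le\eps^{-10}+8\eps^{-9}+9K\kappa/\eps\le2\eps^{-10}.\]
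So at most $2\eps^{-10}$ slots stay empty, and by \eqref{eq:ends} at least $\eps^{-12}/2$ jobs of each end size are matched.
The size of an empty slot is a convex combination of the two end sizes.
We fill it with this mixture, taken evenly from the matched slots at the two ends, and we refill those slots with the unmatched jobs.
At most a fraction $4\eps^2$ of each of them is exchanged, so its content changes in size by at most $4\eps^3\le\delta_i$.

Every machine now holds an integral number of jobs from each window, and the error is $\Oh(\eps)$.
Theorem \ref{thm:slots} and Lemma \ref{lem:tiny}, applied to each type, give a schedule with error $\Oh(\eps)$.

\paragraph{Analysis.}
The complete procedure is as follows.

\begin{algorithm}\
\begin{enumerate}
\item Round the sizes, and guess the layouts and the blocks.
\item For each type, guess a support and a reserve, and compute $D$ and $G$.
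\item Solve the MILP. Round first the operations and then the assignment.
\item Fill the slots, apply Theorem \ref{thm:slots}, and insert the tiny jobs.
\end{enumerate}
\end{algorithm}

There are $2^{\Oh(KL/\eps)}$ guesses.
Each MILP has $\Oh(KL/\eps)$ integral variables and is built in time $2^{\Oh(L/\eps)}\poly(|I|)$.
By Theorem \ref{thm:milp}, the running time is $2^{\Oh(KL/\eps)}\poly(|I|)$.
Together with Section \ref{sec:basic}, this proves Theorem \ref{thm:main} for the makespan.

\section{The Santa Claus Problem}\label{sec:santa}

Our algorithms respect lower bounds on the loads, so only a reduction to the load problem is missing.
We may assume that there are at most $n$ machines, since otherwise $\Opt=0$.

\paragraph{Several Types.}
The algorithm of Bez\'akov\'a and Dani \cite{BD} determines $\Opt$ up to a factor $n$.
If $\Opt>0$, we can thus guess a value $T$ with $T\le\Opt\le(1+\eps)T$ among $\Oh(\eps^{-1}\log(2n))$ candidates.
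Scale $T$ to $1/2$, cap all times at $1/2$, and give each type the interval $[1/2,1]$.
Add a further type with one machine and the interval $[0,1]$, on which all times are zero.
A schedule with error $\Oh(\eps)$ has value $(1-\Oh(\eps))\Opt$ once the jobs of the extra machine are moved to arbitrary original machines.

It remains to find a greedy schedule with error $0$.
Consider the schedules in which all original machines have load at least $1/2$.
Take one with the most jobs on the extra machine and, subject to this, with maximum total load.
No original machine can spare a job, so all loads are below $1$.
The cycle argument of Section \ref{sec:better}, with larger jobs in place of smaller ones, keeps the number of jobs on every machine.
It shows that this schedule is greedy, which completes the proof of Theorem \ref{thm:main}.

\paragraph{Identical Machines.}
Here we avoid the extra type by a standard preprocessing step \cite{AAWY}.
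As long as some job is larger than the average load, we give it a machine of its own and remove both.
Such a job is larger than $\Opt$, and its removal does not lower the optimum.
Let $\mu$ be the average load of the remaining instance, and ignore jobs of size zero.

Take an optimal schedule with the least sum of squared loads, and let $a$ and $b$ be its smallest and largest load.
Every job on a machine of load $b$ has size at least $b-a$, since otherwise it could be moved to a machine of load $a$.
Hence $b\le a+\mu\le2\mu$.
If that machine has a single job, then $b\le\mu$ and so $a=\mu$.
Otherwise $b\ge2(b-a)$ and so $a\ge\mu/2$.

Scale $\mu$ to $1/2$.
Then $\Opt\ge1/4$, and the loads of this schedule lie in $[\Opt,1]$.
Running the algorithm of Section \ref{sec:identical} with the interval $[\ell,1]$ for every multiple $\ell$ of $\eps$ in $[0,1]$ completes the proof of Theorem \ref{thm:identical}.

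\section{Lower Bound}\label{sec:lower}

We prove Theorem \ref{thm:lower}; constants may now depend on $\beta$.
Let $k=\lceil S^\beta\rceil+1$ and $h=\lceil S^{1-\beta}\rceil$.
We start from an orientation problem as in \cite{EKS}, and let each machine type simulate up to $h$ of its vertices.

\paragraph{Orientations.}
At linear cost, we may assume that each clause has two or three literals, and that each variable occurs with both signs and at most three times \cite{Tov}.
In the incidence graph of variables and clauses, we give every edge a \emph{weight} at each of its ends.
At a variable, the weight is $1$ if the literal occurs twice and $2$ otherwise.
At a clause, it is $1$ if the clause has three literals and $2$ otherwise.
We replace every edge $e$ by a path $e_0,\dots,e_\rho$, where $\rho\ge2$ is an even constant chosen below.
All weights at the new \emph{inner} vertices are $2$.

The formula is satisfiable if and only if the edges can be oriented so that every vertex receives weight at most $2$.
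Given a satisfying assignment, direct the path of one true literal per clause towards its variable, and all other paths towards their clauses.
Conversely, in such an orientation each clause has an outgoing edge, and the path of this edge must point to the variable throughout.
No variable can receive occurrences of both signs, so these literals can all be made true.

\paragraph{Sizes and Values.}
Each vertex is a machine.
Each edge provides two jobs, and each original vertex has one \emph{private} job.
Let $U=10h$, $T_0=10^4U$ and $\Gamma=4h^2$.
Choose distinct numbers $\tau_e\in(0,1/10)$ for the original edges.

A job will have a \emph{size} on the type of each vertex it belongs to, and for the analysis a \emph{value} that does not depend on the type.
The two jobs of an edge have the same sizes and the same value.
A set of jobs \emph{fits} on a type if they all have sizes there and these sum to at most $T_0$.
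A \emph{star} of a vertex consists of one job from each incident edge, together with its private job if it has one.
We will ensure:
\begin{itemize}
\item[$(*)$] On each type, all stars of its vertices have size $T_0$ and the same value, and every other fitting set has a smaller value.
\end{itemize}

Split the original vertices of each degree $d\in\{2,3\}$ into groups of at most $h$.
Each group is a type, and its vertices are numbered $a=1,2,\dots$.
If the $r$-th edge of vertex $a$ lies on the path of $e$, it gets
\[\text{the size}\quad\sigma=(1000+10^{r-1})U+a\qquad\text{and the value}\quad\Gamma\sigma-a^2+\tau_e.\]
The private job completes the star to size $T_0$ and value $\Gamma T_0$.

A fitting set has at most nine edge jobs and at most one private job.
If its size is below $T_0$, its value is less than $\Gamma(T_0-1)+3h^2+1\le\Gamma T_0$.
If its size is $T_0$, it contains the private job of some vertex $a$.
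The decimal digits of the coefficient of $U$ then show that it has exactly one $r$-th edge for each $r\le d$, say of vertex $a_r$, and that $\sum_ra_r=da$.
Its value is less than $\Gamma T_0-\sum_r(a_r-a)^2+1$.
This is at most $\Gamma T_0$ unless the set is a star, so $(*)$ holds.

For each path we have now fixed the values $\nu_0,\nu_\rho\in(0,\Gamma T_0)$ of $e_0$ and $e_\rho$, and they differ by an integer.
Since $\Gamma T_0=\Oh(h^3)$, we can choose the constant $\rho$ with $k^\rho>\Gamma T_0$.
Write $\nu_\rho-\nu_0=\sum_{j=1}^\rho d_jk^{j-1}$ with integral digits $|d_j|<k$ of a common sign, and put $\nu_j=\nu_{j-1}+d_jk^{j-1}$.
The edge $e_j$ gets the value $\nu_j$ if $j$ is even, and $4\Gamma T_0-\nu_j$ if $j$ is odd.
The value of a star of the inner vertex between $e_{j-1}$ and $e_j$ then depends only on $(j,d_j)$, and it exceeds $3\Gamma T_0$.

Split the inner vertices with the same pair $(j,d_j)$ into groups of at most $h$, and again let each group be a type.
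The even edges of a group have distinct values because of the $\tau_e$.
Number its vertices by increasing value of the even edge.
At vertex $a$, the even edge gets the size $4000U+a$ and the odd edge the size $6000U-a$.
A fitting set without an odd edge has at most two jobs, and so its value is below $2\Gamma T_0$.
Any other fitting set consists of one job of the odd edge of some vertex $a$ and at most one job of the even edge of a vertex $a'\le a$.
Hence $(*)$ holds here as well.

\paragraph{Analysis.}
Call one job of each edge \emph{heavy}.
The processing time of a job is three times its size, increased for a heavy job by the weight of its edge at the vertex in question.
Let $T=3T_0+2$, and let a job take time $T+1$ on the types where it has no size.
We have $T=\Oh(S^{1-\beta})$, and there are $\Oh(\rho(S/h+k))=\Oh(S^\beta)$ types.

An orientation as above gives a schedule with makespan at most $T$: every machine takes a star of its vertex, and each heavy job goes to the head of its edge.

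Conversely, in a schedule with makespan at most $T$, every machine holds a fitting set.
The total value of all jobs is the sum of the star values of all machines.
By $(*)$, every machine therefore holds a star.
Because of the private jobs, exactly one star of each original vertex is used.
Following the paths, we see that the same is true for the inner vertices.
The heavy jobs now define an orientation in which every vertex receives weight at most $T-3T_0=2$.
This proves Theorem \ref{thm:lower}.

\section{Conclusion}

We have brought the exponent down to $\Oh(1/\eps)$ for identical machines, and to within a factor $\log\log(1/\eps)$ of this for any fixed number of types.
Two questions remain.

\paragraph{Better Running Times.}
We do not know whether the exponent $\Oh(K/\eps)$ is attainable, even for $K=2$.
The term $\log\log(1/\eps)$ arises because a size has to occur $\poly(1/\eps)$ times before we can leave it to fractional variables.
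The dynamic program of Section \ref{sec:identical} has no such threshold, but it needs to know the jobs of the type.
The term $\log K$ comes from the blocks.

\paragraph{Uniform Machines.}
For uniformly related machines the best exponent we know of is $\Oh(\eps^{-1}\log(1/\eps))$ \cite{J26}.
It would be interesting to extend the averaging to this case, where the admissible length of a window depends on the speed of the machine.

\begin{thebibliography}{99}\small
\bibitem{AAWY} N.~Alon, Y.~Azar, G.~J.~Woeginger, T.~Yadid. Approximation schemes for scheduling on parallel machines. \emph{J. Scheduling}, 1998.
\bibitem{BF} J.~Beck, T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.}, 1981.
\bibitem{BBJMS} S.~Berndt, H.~Brinkop, K.~Jansen, M.~Mnich, T.~Stamm. New support size bounds for integer programming, applied to makespan minimization on uniformly related machines. arXiv:2305.08432, 2023.
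\bibitem{BDJR} S.~Berndt, M.~A.~Deppert, K.~Jansen, L.~Rohwedder. Load balancing: The long road from theory to practice. \emph{ALENEX}, 2022.
\bibitem{BD} I.~Bez\'akov\'a, V.~Dani. Allocating indivisible goods. \emph{SIGecom Exchanges}, 2005.
\bibitem{BW} V.~Bonifaci, A.~Wiese. Scheduling unrelated machines of few different types. Preprint, 2012.
\bibitem{BK} S.~J.~Brams, D.~L.~King. Efficient fair division: Help the worst off or avoid envy? \emph{Rationality and Society}, 2005.
\bibitem{BRVW} M.~Buchem, L.~Rohwedder, T.~Vredeveld, A.~Wiese. Additive approximation schemes for load balancing problems. \emph{ICALP}, 2021. Full version: arXiv:2007.09333.
\bibitem{CJZ} L.~Chen, K.~Jansen, G.~Zhang. On the optimality of approximation schemes for the classical scheduling problem. \emph{SODA}, 2014. arXiv:1310.0398.
\bibitem{EKS} T.~Ebenlendr, M.~Kr\v{c}\'al, J.~Sgall. Graph balancing: A special case of scheduling unrelated parallel machines. \emph{Algorithmica}, 2014.
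\bibitem{ES} F.~Eisenbrand, G.~Shmonin. Carath\'eodory bounds for integer cones. \emph{Oper. Res. Lett.}, 2006.
\bibitem{HS} D.~S.~Hochbaum, D.~B.~Shmoys. Using dual approximation algorithms for scheduling problems: Theoretical and practical results. \emph{J. ACM}, 1987.
\bibitem{IP} \emph{Integer programming in deterministic singly exponential time.} arXiv:2612.22721, 2026.
\bibitem{J26} K.~Jansen. An EPTAS for makespan minimization on uniform machines. arXiv:2612.07761, 2026.
\bibitem{JKV} K.~Jansen, K.-M.~Klein, J.~Verschae. Closing the gap for makespan scheduling via sparsification techniques. \emph{Math. Oper. Res.}, 2020.
\bibitem{JM} K.~Jansen, M.~Maack. An EPTAS for scheduling on unrelated machines of few different types. arXiv:1701.03263, 2017.
\bibitem{JR} K.~Jansen, L.~Rohwedder. On integer programming, discrepancy, and convolution. \emph{Math. Oper. Res.}, 2023.
\bibitem{Kan} R.~Kannan. Minkowski's convex body theorem and integer programming. \emph{Math. Oper. Res.}, 1987.
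\bibitem{LST} J.~K.~Lenstra, D.~B.~Shmoys, \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Math. Program.}, 1990.
\bibitem{LSV} L.~Lov\'asz, J.~Spencer, K.~Vesztergombi. Discrepancy of set-systems and matrices. \emph{European J. Combin.}, 1986.
\bibitem{RR} V.~Reis, T.~Rothvoss. The subspace flatness conjecture and faster integer programming. \emph{FOCS}, 2023. arXiv:2303.14605.
\bibitem{RW} L.~Rohwedder, K.~W\k{e}grzycki. Space-efficient algorithm for integer programming with few constraints. Preprint, 2024.
\bibitem{Tov} C.~A.~Tovey. A simplified NP-complete satisfiability problem. \emph{Discrete Appl. Math.}, 1984.
\end{thebibliography}

\end{document}
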